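\documentclass[11pt,reqno]{amsart}
\usepackage{bm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tJ}{\mathtt{J}}
\newcommand{\oJ}{\overline{\mathtt{J}}}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\renewcommand\geq\geqslant
\renewcommand\leq\leqslant
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The dimension of supersmooth spline spaces]{An elementary proof of the dimension formula for supersmooth spline spaces}
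\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supersplines on a planar triangulation are piecewise polynomials with a prescribed order of smoothness across each edge and at each vertex. Toshniwal and Villamizar gave a lower bound on the dimension of these spaces and proved that it is attained in sufficiently high degree. We give an elementary proof of their theorem, in which the commutative algebra is replaced by two comparisons between the exponents of a monomial in barycentric coordinates. The proof also yields an explicit degree: if the orders are at most $r$ on the edges and at most $s$ at the vertices, the bound is exact for $d>\max\{4r,2s\}$. A short refinement gives the same conclusion for $d>\max\{3r+1,2s\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A spline on a planar triangulation $\Delta$ consists of one polynomial on each triangle, with neighboring pieces joined smoothly. It is called a \emph{superspline} when the pieces around a vertex are also required to agree there to a given order. Conditions of this kind are built into many finite elements, and a first question about the resulting spaces is their dimension.

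Toshniwal and Villamizar in \cite{TV} allow an arbitrary order $r_\tau$ across each interior edge $\tau$ and an arbitrary order $s_\gamma$ at each vertex $\gamma$. Their main result \cite[Theorems 5.2 and 5.4, Corollary 5.5]{TV} is a lower bound on the dimension, with one term for each interior edge and interior vertex of a triangulated disk, which is exact in degree $d\gg0$. In this article we prove that result, in the same generality, using only linear algebra.

For splines with a single order of smoothness $r$, the bound is due to Schumaker \cite{Sch}. Its exactness was established with Bernstein--B\'ezier methods by Alfeld and Schumaker in \cite{AS} for $d\geq4r+1$, and by Hong in \cite{Hong} for $d\geq 3r+2$. Ibrahim and Schumaker in \cite{IS} added varying supersmoothness at the vertices, keeping $r$ the same on all edges. These proofs construct minimal determining sets; see \cite{LS} for an account. A recent preprint of Wu and Deng \cite{WD} reaches $d=3r+1$ for uniform smoothness without vertex conditions.

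The algebraic approach was introduced by Billera in \cite{Bil}. Schenck and Stillman in \cite{SS} expressed the gap between the dimension and the bound as a graded piece of a module $H_0(\mathcal J)$, and showed that this module has finite length. Varying orders on the edges were treated by Geramita and Schenck in \cite{GS}, and by DiPasquale in \cite{DiP}, who obtained explicit degrees from Castelnuovo--Mumford regularity. The proof in \cite{TV} follows \cite{SS}. It orders the vertices, finds for each class in $H_0(\mathcal J)$ three annihilators without a common projective zero, and concludes by the Nullstellensatz. A second argument of this type compares two ideals at each vertex, and free resolutions give the closed formula. No explicit degree is obtained.

Two earlier arguments are closest to ours. Mourrain and Villamizar in \cite[Section 5]{MV} gave a short proof for $d\geq 4r+1$, in the case of uniform smoothness without vertex conditions. It combines the vertex ordering of \cite{SS} with a decomposition lemma for three concurrent lines and a second induction around each vertex. For the Argyris spaces, where $s_\gamma=2r$ and $d=4r+1$, it is checked on monomials in \cite[Section 6.1]{TV} that two edges generate the whole vertex ideal in degree $d$. We borrow that computation, as well as the device from \cite{SS,MV} of moving a polynomial from one end of an edge to the other.

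In general two edges do not generate the vertex ideal. Our observation is that it is enough to deal with polynomials vanishing to order at least $d/2$ at a vertex. For these, the two edges of one triangle do suffice. Everything else then follows in one step, because every barycentric monomial vanishes to order at least $d/2$ at one of the two ends of an edge. This replaces both finite length arguments of \cite{TV}, and it requires no analysis of the slopes or syzygies at a vertex.

Section \ref{sec:splines} contains the definitions, and Section \ref{sec:kernel} recalls the standard reduction to the rank of a boundary map. The theorem is proved in Section \ref{sec:bound}. In Section \ref{sec:ideals} we evaluate the terms of the bound, and two examples and some remarks follow in Sections \ref{sec:examples} and \ref{sec:conclusion}. Appendix \ref{appendix}, on which nothing else depends, lowers the degree. No result from the papers above is assumed.

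\section{Supersplines and their ideals}\label{sec:splines}
We begin with the notation, which is mostly that of \cite{TV}.

Throughout, $\Delta\subseteq\R^2$ is a finite simplicial complex homeomorphic to a disk. Its sets of $i$-faces and of interior $i$-faces are $\Delta_i$ and $\Delta_i^\circ$, with cardinalities $f_i$ and $f_i^\circ$. We use two standard properties of a triangulated disk.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Any two triangles are joined by a chain of triangles in which consecutive members share an edge. If both contain a vertex $\gamma$, the chain can be chosen among the triangles containing $\gamma$.
\item\label{D2} Euler's relation $f_2-f_1^\circ+f_0^\circ=1$ holds.
\end{enumerate}
Fix non-negative integers $\br=\{r_\tau\colon\tau\in\Delta_1^\circ\}$ and $\bs=\{s_\gamma\colon\gamma\in\Delta_0\}$, and let $r,s\geq0$ be integers with $r_\tau\leq r$ and $s_\gamma\leq s$ for all $\tau$ and $\gamma$. Let $P_d$ be the space of real polynomials on $\R^2$ of degree at most $d$.

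\begin{definition}[Supersplines]\label{def:splines}
The space $\calS_d^{\br,\bs}(\Delta)$ consists of the families $(g_\sigma)_{\sigma\in\Delta_2}$ in $P_d$ such that
\begin{enumerate}[label=(\roman*)]
\item for each interior edge $\tau=\sigma\cap\sigma'$, the derivatives of $g_\sigma$ and $g_{\sigma'}$ of order at most $r_\tau$ agree along $\tau$;
\item for each vertex $\gamma$, the derivatives of order at most $s_\gamma$ of all $g_\sigma$ with $\sigma\ni\gamma$ agree at $\gamma$.
\end{enumerate}
\end{definition}

Write $\ell_\tau$ for a polynomial of degree one vanishing on the edge $\tau$, and $\ord_\gamma g$ for the order of vanishing of $g$ at $\gamma$. For an interior edge $\tau=[\gamma,\gamma']$ put
\[
\tJ(\tau,\gamma)_d=\bigl\{g\in P_d\colon \ell_\tau^{r_\tau+1}\text{ divides }g,\ \ord_\gamma g>s_\gamma\bigr\},
\qquad
\tJ(\tau)_d=\tJ(\tau,\gamma)_d\cap\tJ(\tau,\gamma')_d,
\]
and for an interior vertex $\gamma$ put
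\[
\tJ(\gamma)_d=\sum_{\tau\ni\gamma}\tJ(\tau)_d,
\qquad
\oJ(\gamma)_d=\sum_{\tau\ni\gamma}\tJ(\tau,\gamma)_d.
\]
Homogenization identifies $\tJ(\tau)_d$, $\tJ(\gamma)_d$ and $\oJ(\gamma)_d$ with the degree $d$ parts of the ideals with the same names in \cite{TV}.

Given a triangle $[\gamma_0,\gamma_1,\gamma_2]$, we always denote by $x,y,z$ the barycentric coordinates which equal $1$ at $\gamma_0,\gamma_1,\gamma_2$, respectively. Thus $z$ vanishes on $[\gamma_0,\gamma_1]$. The \emph{monomials} $\mu=x^ay^bz^c$ with $a+b+c=d$ form a basis of $P_d$, and
\[
\ord_{\gamma_0}\mu=b+c,\qquad \ord_{\gamma_1}\mu=a+c,\qquad \ord_{\gamma_2}\mu=a+b.
\]

\begin{remark}\label{rem:monomials}
A polynomial $g\in P_d$ is divisible by $z^k$ if and only if each of its monomials is, as one sees by expanding $g/z^k$ in degree $d-k$. Likewise, $\ord_{\gamma_0}g\geq k$ if and only if this holds for each of its monomials. Indeed, $\mu/x^d=(y/x)^b(z/x)^c$, and $y/x$, $z/x$ are local coordinates centered at $\gamma_0$. The same applies to the other edges and vertices. In particular, $\tJ(\tau,\gamma)_d$ and $\tJ(\tau)_d$ are spanned by monomials of any triangle containing $\tau$.
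\end{remark}

\section{Supersplines and the kernel of a boundary map}\label{sec:kernel}
In this section we describe a spline by its jumps across the edges, as is classical \cite{Wang,Bil}.

Orient the interior edges and consider the maps
\[
\bigoplus_{\sigma\in\Delta_2}P_d[\sigma]\xrightarrow{\ \partial_2\ }\bigoplus_{\tau\in\Delta_1^\circ}P_d[\tau]\xrightarrow{\ \partial_1\ }\bigoplus_{\gamma\in\Delta_0^\circ}P_d[\gamma].
\]
Here $\partial_2$ assigns to each edge the polynomial on its left minus the polynomial on its right, and $\partial_1(g[\tau])=g[\gamma']-g[\gamma]$ if $\tau$ runs from $\gamma$ to $\gamma'$. By convention, $g[\gamma]=0$ when $\gamma$ is a boundary vertex. Let $W$ be the image of $\bigoplus_\tau\tJ(\tau)_d[\tau]$ under $\partial_1$. From the definitions,
\begin{equation}\label{eq:inclusions}
W\subseteq\bigoplus_{\gamma\in\Delta_0^\circ}\tJ(\gamma)_d[\gamma]\subseteq\bigoplus_{\gamma\in\Delta_0^\circ}\oJ(\gamma)_d[\gamma].
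\end{equation}

\begin{proposition}\label{prop:rank}
For every $d\geq0$,
\[
\dim\calS_d^{\br,\bs}(\Delta)=\binom{d+2}{2}+\sum_{\tau\in\Delta_1^\circ}\dim\tJ(\tau)_d-\dim W.
\]
\end{proposition}
\begin{proof}
The jumps around an interior vertex telescope, so $\partial_1\partial_2=0$. By \ref{D1}, $\ker\partial_2\cong P_d$. The map $\partial_1$ is onto, since every interior vertex is joined to the boundary by a path of interior edges. By \ref{D2}, both $\im\partial_2$ and $\ker\partial_1$ then have dimension $(f_2-1)\dim P_d$, so they are equal.

Condition (i) of Definition \ref{def:splines} says that the jump across $\tau$ is divisible by $\ell_\tau^{r_\tau+1}$; to see this, take $\ell_\tau$ as a coordinate. By \ref{D1}, condition (ii) says that the jumps across the interior edges at $\gamma$ have order greater than $s_\gamma$ at $\gamma$. Hence $\calS_d^{\br,\bs}(\Delta)$ is the preimage of $\bigoplus_\tau\tJ(\tau)_d[\tau]$ under $\partial_2$. It is therefore mapped by $\partial_2$, with kernel $P_d$, onto $\ker\partial_1\cap\bigoplus_\tau\tJ(\tau)_d[\tau]$. The last space has dimension $\sum_\tau\dim\tJ(\tau)_d-\dim W$.
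\end{proof}

\section{The lower bound and its exactness in high degree}\label{sec:bound}
We now show that the inclusions \eqref{eq:inclusions} are equalities in high degree. Writing $\equiv$ for congruence modulo $W$, we have
\begin{equation}\label{eq:move}
g[\gamma]\equiv g[\gamma']\qquad\text{for }\tau=[\gamma,\gamma']\in\Delta_1^\circ\text{ and }g\in\tJ(\tau)_d.
\end{equation}
Call $g\in P_d$ \emph{flat} at $\gamma$ if $\ord_\gamma g\geq d/2$. When $d>2s$, this implies $\ord_\gamma g>s_\gamma$.

\begin{lemma}\label{lem:flat}
Let $d>\max\{4r,2s\}$ and $\gamma\in\Delta_0$. Then $g[\gamma]\equiv0$ for every $g\in P_d$ which is flat at $\gamma$.
\end{lemma}
\begin{proof}
The statement is trivial at boundary vertices. We show that if it holds at the vertices $\gamma_1,\gamma_2$ of a triangle, then it holds at the third vertex $\gamma_0$. Starting from a triangle with a boundary edge, it then reaches every vertex by \ref{D1}.

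We may assume that $\gamma_0$ is interior. By Remark \ref{rem:monomials} it suffices to treat a monomial $\mu=x^ay^bz^c$ with $b+c\geq d/2$, and by symmetry we may take $c\geq b$. Then
\[
c\geq d/4>r\qquad\text{and}\qquad a+c\geq d/2.
\]
So $\mu$ is divisible by $z^{r+1}$ and is flat at both ends of $\tau=[\gamma_0,\gamma_1]$. Hence $\mu\in\tJ(\tau)_d$, and $\mu[\gamma_0]\equiv\mu[\gamma_1]\equiv0$.
\end{proof}

\begin{lemma}\label{lem:onto}
If $d>\max\{4r,2s\}$, both inclusions in \eqref{eq:inclusions} are equalities.
\end{lemma}
\begin{proof}
Let $\tau=[\gamma_0,\gamma_1]$ be an edge with $\gamma_0$ interior, and choose a triangle containing it. By Remark \ref{rem:monomials}, we have to show that $\mu[\gamma_0]\equiv0$ for each monomial $\mu=x^ay^bz^c$ in $\tJ(\tau,\gamma_0)_d$. Since
\[
(b+c)+(a+c)\geq d,
\]
$\mu$ is flat at $\gamma_0$ or at $\gamma_1$. In the first case Lemma \ref{lem:flat} applies directly. In the second case $\mu\in\tJ(\tau)_d$, so $\mu[\gamma_0]\equiv\mu[\gamma_1]\equiv0$ by \eqref{eq:move} and Lemma \ref{lem:flat}.
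\end{proof}

\begin{theorem}\label{thm:main}
Let $\Delta\subseteq\R^2$ be a triangulated disk, and let $\br$ and $\bs$ be arbitrary. For every $d\geq0$,
\begin{align}
\dim\calS_d^{\br,\bs}(\Delta)
&\geq\binom{d+2}{2}+\sum_{\tau\in\Delta_1^\circ}\dim\tJ(\tau)_d-\sum_{\gamma\in\Delta_0^\circ}\dim\tJ(\gamma)_d\label{eq:bound1}\\
&\geq\binom{d+2}{2}+\sum_{\tau\in\Delta_1^\circ}\dim\tJ(\tau)_d-\sum_{\gamma\in\Delta_0^\circ}\dim\oJ(\gamma)_d.\label{eq:bound2}
\end{align}
If all $r_\tau\leq r$, all $s_\gamma\leq s$, and $d>\max\{4r,2s\}$, then both inequalities are equalities.
\end{theorem}
\begin{proof}
Combine Proposition \ref{prop:rank} with \eqref{eq:inclusions} and Lemma \ref{lem:onto}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains Theorems 5.2 and 5.4 of \cite{TV}. The two successive quotients in \eqref{eq:inclusions} are $H_0(\mathcal J)_d$ and $\bigoplus_\gamma\oJ(\gamma)_d/\tJ(\gamma)_d$, so Lemma \ref{lem:onto} also gives effective versions of Lemmas 5.1 and 5.3 of that paper.
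\end{remark}

\section{Dimension of the ideals at edges and vertices}\label{sec:ideals}
The proof of Theorem \ref{thm:main} did not require the values of the terms in \eqref{eq:bound2}. We compute them here in order to recover the closed formula of \cite[Corollary 5.5]{TV}. We write $n_+=\max\{n,0\}$, and take $\binom n2=0$ for $n<2$.

\begin{lemma}\label{lem:edge}
If $\tau=[\gamma_0,\gamma_1]$ is an interior edge, then
\[
\dim\tJ(\tau)_d=\sum_{c=r_\tau+1}^d\bigl(d-c+1-(s_{\gamma_0}+1-c)_+-(s_{\gamma_1}+1-c)_+\bigr)_+.
\]
\end{lemma}
\begin{proof}
By Remark \ref{rem:monomials} we count, for each $c>r_\tau$, the solutions of $a+b=d-c$ with $b\geq(s_{\gamma_0}+1-c)_+$ and $a\geq(s_{\gamma_1}+1-c)_+$.
\end{proof}

The count at a vertex rests on the known Hilbert function of an ideal of powers of binary linear forms \cite{Sch,GS}. We include the usual duality argument.

\begin{lemma}\label{lem:vertex}
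Suppose that the edges at $\gamma\in\Delta_0^\circ$ lie on $t$ distinct lines, and let $\rho_i$ be the least $r_\tau$ among those on the $i$-th line. Then
\[
\dim\oJ(\gamma)_d=\sum_{j=s_\gamma+1}^d\min\Bigl\{j+1,\ \sum_{i=1}^t(j-\rho_i)_+\Bigr\}.
\]
\end{lemma}
\begin{proof}
Choose affine coordinates $u,v$ centered at $\gamma$ in which the lines have equations $\ell_i=u+\xi_iv$. Then $\oJ(\gamma)_d=\bigoplus_{s_\gamma<j\leq d}I_j$, where $I_j$ is the space of forms of degree $j$ in $\langle\ell_1^{\rho_1+1},\dots,\ell_t^{\rho_t+1}\rangle$. Linear functionals $\varphi$ on $\R[u,v]_j$ correspond bijectively to polynomials $p(\xi)=\varphi\bigl((u+\xi v)^j\bigr)$ of degree at most $j$. For $k\leq j$, the derivative $p^{(k)}(\xi_i)$ equals $\varphi(v^k\ell_i^{j-k})$ up to a nonzero factor. So $\varphi$ vanishes on $I_j$ exactly when $p$ is divisible by $\prod_i(\xi-\xi_i)^{(j-\rho_i)_+}$. Thus $I_j$ has codimension $\bigl(j+1-\sum_i(j-\rho_i)_+\bigr)_+$ in $\R[u,v]_j$.
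\end{proof}

\begin{corollary}\label{cor:uniform}
Suppose that $r_\tau=r$ and $s_\gamma=s$ for all $\tau$ and $\gamma$, with $r\leq s\leq d$. Then
\[
\dim\calS_d^{r,s}(\Delta)\geq\binom{d+2}{2}+f_1^\circ\biggl[(d-s)^2-\binom{d-2s+r}{2}\biggr]-\sum_{\gamma\in\Delta_0^\circ}\dim\oJ(\gamma)_d,
\]
with equality for $d>\max\{4r,2s\}$. If the edges at $\gamma$ have $t$ distinct slopes, then
\[
\dim\oJ(\gamma)_d=
\begin{cases}
\frac t2(d-s)(d+s-2r+1)-B\binom{d+2-\Omega}{2}-A\binom{d+1-\Omega}{2}&\text{if }s<\Omega-1,\\[3pt]
\binom{d+2}{2}-\binom{s+2}{2}&\text{otherwise,}
\end{cases}
\]
where $\Omega=\lfloor\frac{tr}{t-1}\rfloor+1$, $A=t(r+1)+(1-t)\Omega$ and $B=t-A-1$.
\end{corollary}
\begin{proof}
In Lemma \ref{lem:edge}, the terms with $c>s$ add up to $\binom{d-s+1}{2}$ and the others to $\binom{d-s}{2}-\binom{d-2s+r}{2}$, which gives the bracket. In Lemma \ref{lem:vertex}, the $j$-th term is $\min\{j+1,t(j-r)\}$. For $j<\Omega$ it equals $t(j-r)$, and for $j\geq\Omega$ it equals
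\[
j+1=t(j-r)-B(j+1-\Omega)-A(j-\Omega).
\]
Sum over $s<j\leq d$ and apply Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Argyris spaces}
Take uniform orders $r$ and $s=2r$, and let $d=4r+1$, the first degree in which Theorem \ref{thm:main} gives equality. Every interior vertex has $t\geq2$, so $\Omega-1\leq2r$, and Corollary \ref{cor:uniform} yields
\[
\dim\calS_{4r+1}^{r,2r}(\Delta)=\binom{4r+3}{2}+f_1^\circ\biggl[(2r+1)^2-\binom{r+1}{2}\biggr]-f_0^\circ(2r+1)(3r+2),
\]
in agreement with \cite[Section 6.1]{TV}. For $r=1$ this is $21+8f_1^\circ-15f_0^\circ=6f_0+f_1$, the familiar number of degrees of freedom of the quintic Argyris space.

\subsection{A square with its diagonals}\label{ex:square}
Let $\Delta$ have boundary vertices $(\pm1,0)$, $(0,\pm1)$ in the $(u,v)$-plane and one interior vertex $\gamma$ at the origin. Take uniform orders $r=0$ and $s=1$, and let $d=2$. Then $\tJ(\tau)_2$ is spanned by $\ell_\tau^2$ for each of the four interior edges, so $W$ is spanned by $u^2[\gamma]$ and $v^2[\gamma]$. Proposition \ref{prop:rank} gives $\dim\calS_2^{0,1}(\Delta)=6+4-2=8$. However, $\oJ(\gamma)_2$ is spanned by $u^2,uv,v^2$, and the bound \eqref{eq:bound2} is $7$. Hence the hypothesis $d>2s$ cannot in general be weakened to $d\geq2s$.

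\section{Concluding remarks}\label{sec:conclusion}
The exactness of the bound has been reduced to two inequalities between the exponents of a monomial. We close with two comments on the degree.
\begin{itemize}[leftmargin=*]
\item It is asked in \cite[Section 7]{TV} from which degree the bound is exact, and from which degree $\tJ(\gamma)_d=\oJ(\gamma)_d$. Lemma \ref{lem:onto} and Proposition \ref{prop:3r} below give sufficient degrees for both, independent of the triangulation. We do not determine the least such degree for given $\br$ and $\bs$.
\item In view of \cite{WD}, one may ask whether $d\geq\max\{3r+1,2s+1\}$ suffices for arbitrary $\br$ and $\bs$. The argument in the appendix does not decide this, since for $d=3r+1$ and $b=c$ its count can fall short by one monomial.
\end{itemize}

\appendix
\section{Degree $3r+2$}\label{appendix}
Here we extend Theorem \ref{thm:main} to the range of degrees considered in \cite{Hong,IS}, with arbitrary orders on the edges and vertices. The induction is modeled on the ring-by-ring treatment of Bernstein--B\'ezier coefficients in those papers. We need one fact, a form of the lemma on sparse polynomials usually attributed to Haj\'os.

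\begin{lemma}\label{lem:sparse}
Let $\lambda\neq0$. Any $r+1$ distinct monomials of degree $j$ in $x,z$, together with the multiples of $(z-\lambda x)^{r+1}$ of degree $j$, span $\R[x,z]_j$.
\end{lemma}
\begin{proof}
The multiples have codimension $r+1$, so it suffices to show that the monomials are independent modulo them. Set $x=1$, and suppose that $\sum_{i=0}^r e_iz^{n_i}$ is divisible by $(z-\lambda)^{r+1}$. Applying $(z\frac{d}{dz})^k$ and evaluating at $\lambda$ gives $\sum_ie_i\lambda^{n_i}n_i^k=0$ for $0\leq k\leq r$. This Vandermonde system forces all $e_i=0$.
\end{proof}

\begin{proposition}\label{prop:3r}
The equalities in Lemma \ref{lem:onto} and Theorem \ref{thm:main} also hold for $d>\max\{3r+1,2s\}$.
\end{proposition}
\begin{proof}
Put $r_\tau=0$ on the boundary edges, for which \eqref{eq:move} is trivially true. Call an edge $\tau$ \emph{good at} its endpoint $\gamma$ if $g[\gamma]\equiv0$ whenever $g\in P_d$ is flat at $\gamma$ and divisible by $\ell_\tau^{r_\tau+1}$. Call it \emph{good} if it is good at both ends; boundary edges are good. The proof of Lemma \ref{lem:onto} uses only that $d>2s$ and that all edges are good.

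Let $[\gamma_0,\gamma_1,\gamma_2]$ be a triangle whose edge $[\gamma_1,\gamma_2]$ lies either on the boundary or in another triangle $[\gamma_1,\gamma_2,\gamma_3]$ with three good edges. By \ref{D1}, it suffices to prove that $\tau_1=[\gamma_0,\gamma_1]$ and $\tau_2=[\gamma_0,\gamma_2]$ are good. By Remark \ref{rem:monomials}, this can be tested on monomials $\mu=x^ay^bz^c$.

\smallskip\noindent\emph{Step 1: $\tau_i$ is good at $\gamma_i$.}
We treat $i=1,2$ together, by descending induction on $a$. By symmetry, let $\mu$ be flat at $\gamma_1$ with $c>r_{\tau_1}$. If $a>r$, then $\mu[\gamma_1]\equiv0$ because $[\gamma_1,\gamma_2]$ is good. So let $a\leq r$. Then $\mu$ is flat at $\gamma_0$ and $\max\{b,c\}>r$. If $b>c$, then $\mu$ is also flat at $\gamma_2$ and divisible by $y^{r+1}$, so $\mu[\gamma_1]\equiv\mu[\gamma_0]\equiv\mu[\gamma_2]$. Exchanging $\gamma_1$ and $\gamma_2$ in that case, we may assume $c\geq b$. Then
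\[
c>r\qquad\text{and}\qquad a+2c\geq d\geq3r+2.
\]
We may also assume that $\gamma_1$ is interior. Then $\gamma_3$ exists, and the good edge $[\gamma_1,\gamma_3]$ has an equation $z-\lambda x$. If $\lambda=0$, this gives $\mu[\gamma_1]\equiv0$ at once, so let $\lambda\neq0$.

Put $j=a+c$, and let $K$ be the space of $h\in\R[x,z]_j$ with $y^bh[\gamma_1]\equiv0$. Every product $y^bh$ with $h\in\R[x,z]_j$ is flat at $\gamma_1$. Hence $K$ contains the multiples of $(z-\lambda x)^{r+1}$. It contains $x^{j-k}z^k$ for $0\leq k<j-r$ because $[\gamma_1,\gamma_2]$ is good, and for $r<k<c$ by induction. If $j>2r$, the first range has at least $r+1$ elements. If $j\leq2r$, the two ranges are disjoint and have
\[
(j-r)+(c-r-1)=a+2c-2r-1\geq r+1
\]
elements together. By Lemma \ref{lem:sparse}, $K=\R[x,z]_j$, and so $\mu[\gamma_1]\equiv0$.

\smallskip\noindent\emph{Step 2: $\tau_i$ is good at $\gamma_0$.}
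By symmetry, let $\mu$ be flat at $\gamma_0$ with $c>r_{\tau_1}$. If $\mu$ is flat at $\gamma_1$, then $\mu[\gamma_0]\equiv\mu[\gamma_1]\equiv0$ by Step 1. Otherwise $b>d/2>r$, so $\mu$ is flat at $\gamma_2$ and divisible by $y^{r+1}$. Then $\mu[\gamma_0]\equiv\mu[\gamma_2]\equiv0$, again by Step 1.
\end{proof}

\end{document}
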